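\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bU}{\bar U}
\newcommand{\bV}{\bar V}
\newcommand{\bP}{\bar P}
\newcommand{\bW}{\bar W}
\newcommand{\dU}{\dot{\bar U}}
\newcommand{\dV}{\dot{\bar V}}
\newcommand{\la}{\langle\lambda\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{hyp}[thr]{Hypothesis}
\theoremstyle{definition}
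\newtheorem{defi}[thr]{Definition}
\newtheorem{remk}[thr]{Remark}

\begin{document}

\title{Uniform nonlinear stability of shock-fronted travelling waves under composite regularisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reaction-diffusion equations with a range of negative diffusivity have travelling fronts that contain a shock. A fourth-order nonlocal term, alone or combined with viscous relaxation, smooths the shock on a scale $\eps$. We prove that when the shock joins two states of positive diffusivity, an explicit slow eigenvalue problem decides the nonlinear stability of the smoothed wave in every space dimension, apart from borderline cases. On the line the stability is uniform: the basin of attraction in $L^\infty$ and the exponential rate do not depend on $\eps$. Monotone waves are stable under an explicit inequality which always holds for purely nonlocal regularisation. We verify this inequality by hand along the whole branch of such waves in the cubic model of Li et al. (2021). We also show that viscous relaxation can destabilise a monotone wave.
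\end{abstract}

\tableofcontents

\section{Introduction}

Lattice models of populations that aggregate at intermediate densities have continuum limits in which the diffusivity is negative on an interval \cite{johnston}. These limits are ill posed and their invasion fronts can contain shocks. A regularisation is therefore needed, both to define the dynamics and to select the shock. We consider
\begin{equation}\label{eq:master}
\del_t u=\Delta\bigl(F(u)+\eps a\,\del_t u-\eps^2\Delta u\bigr)+R(u),\qquad x=(x_1,x')\in\R^d,
\end{equation}
where $0<\eps\ll1$, the diffusivity $D=F'$ is negative on a subinterval of $(0,1)$, and $u=0,1$ are stable zeros of $R$. The fourth-order term models nonlocal effects, and $a\ge0$ sets the weight of viscous relaxation. Thus \eqref{eq:master} is the viscous Cahn--Hilliard equation with a reaction term.

The existence problem is well understood. Li et al.\ \cite{li} used geometric singular perturbation theory to construct shock-fronted waves for each regularisation separately. Bradshaw-Hajek et al.\ \cite{blmw} treated the combination, for which the shock obeys a generalised area rule going back to Witelski \cite{witelski}; see also \cite{berti,miller}. For $a$ below a threshold, the shock joins two states of positive diffusivity. Beyond the threshold it begins or ends at a zero of $D$, as it does under pure viscous relaxation. This paper concerns shocks of the first kind.

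Much less has been proved about stability. For the purely viscous equation, Lizarraga and Marangell \cite{lm1} introduced a slow eigenvalue problem with a jump map, and compared it with the full problem inside a fixed bounded contour. They closed by posing the stability problem for \eqref{eq:master} and describing why the usual fast-slow splitting of the unstable bundle breaks down there. In \cite{lm2} they showed that the linearisation for $a=0$ is sectorial and located its point spectrum numerically, and \cite{blmw} extends the spectral investigation to $a>0$. To our knowledge there is no proof of stability for all small $\eps$, and no result for $d\ge2$. Nor does spectral information at fixed $\eps$ prevent the basin of attraction from shrinking to nothing as $\eps\to0$. This is a real concern, because the wave passes through states at which disturbances grow at a rate of order $\eps^{-1}$ or $\eps^{-2}$.

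We answer these questions for general $F$ and $R$. Our main result, Theorem \ref{thm:main}, states that a monotone wave is nonlinearly stable in every dimension if one explicit inequality holds at the shock. The inequality is automatic when $a=0$. For $d=1$ the perturbation need only be small in $L^\infty$, and all constants are independent of $\eps$. If $a>0$, a fixed $L^\infty$ ball about the \emph{discontinuous} limiting profile is attracted to the wave for every small $\eps$. In this sense the stability survives the passage to the ill-posed equation. Theorem \ref{thm:cubic} verifies the inequality for the cubic model of \cite{li,lm1} for every $a$ below the threshold.

Behind these results is Theorem \ref{thm:criterion}, which does not assume monotonicity. It shows that a slow eigenvalue problem decides between stability and instability, except in borderline cases. Its jump conditions generalise those of \cite{lm1} by a term that records how the level of the shock responds to its speed. This term can change the answer: in Section \ref{sec:count} we exhibit a monotone wave whose singular limit does not depend on $a$, and which is stable for small $a$ and unstable for large $a$.

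We do not split the unstable bundle. Instead we make the displacement of the shock an unknown, subtract the exact translation mode, and prove a supremum-norm estimate for the resulting bordered system. The proof is by rescaling and compactness, and it covers every temporal and transverse frequency. The estimate is strong enough to give maximal regularity uniformly in $\eps$, which is needed because \eqref{eq:master} becomes quasilinear in the limit.

Several ingredients come from elsewhere. Isolating the small eigenvalue of the layer is the central idea of the singular limit eigenvalue method of Nishiura and Fujii \cite{nf}; for the Cahn--Hilliard equation see Chen \cite{chen}. Treating the front location as an unknown, and dividing frequency space into regimes, follows Gu\`es et al.\ \cite{gmwz}. Blochas and Rodrigues \cite{br} proved stability uniformly in the viscosity for scalar balance laws. The weighted H\"older spaces in time are taken from Lunardi \cite{lunardi}. For $d\ge2$, our passage from spectral to nonlinear stability adapts Kapitula's argument \cite{kapitula}, which has recently been extended for reaction-diffusion systems in \cite{rw}.

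In Section \ref{sec:waves} we describe the waves and state the main theorems. Section \ref{sec:eig} introduces the full and slow eigenvalue problems, and Section \ref{sec:compare} compares them. Nonlinear stability is proved in Section \ref{sec:nonlinear}, and the slow eigenvalues are counted in Section \ref{sec:count}. Section \ref{sec:end} lists what remains open. A multiplier lemma and the calculations for the cubic model are in the appendices.

\section{Existence of travelling waves}\label{sec:waves}

We fix $a\ge0$ and assume the following throughout. The symbol $\|\cdot\|$ without a subscript denotes the supremum norm.

\begin{hyp}
The functions $F$ and $R$ are smooth. There are $0<\gamma_1<\gamma_2<1$ such that $D=F'$ is negative on $(\gamma_1,\gamma_2)$ and positive outside $[\gamma_1,\gamma_2]$. Moreover $R(0)=R(1)=0$, $R'(0)<0$ and $R'(1)<0$.
\end{hyp}

\subsection{The travelling wave equations}

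Let $\zeta=x_1+ct$ and $\xi=\zeta/\eps$. A dot or $\del$ denotes $d/d\zeta$, and a prime on a profile denotes $d/d\xi$. A travelling wave $u=\bU(\zeta)$ with $\bU(-\infty)=0$ and $\bU(+\infty)=1$ is a heteroclinic orbit of
\begin{equation}\label{eq:tw}
\eps\dU=\bW,\qquad \eps\dot{\bW}=ac\,\bW+F(\bU)-\bV,\qquad \dot{\bP}=R(\bU),\qquad \dV=c\bU-\bP .
\end{equation}
Both end states are hyperbolic, so the derivatives of the wave decay exponentially.

\subsection{Fast and slow singular limits}

The layer problem, with parameters $\delta=ac$ and $v$, and the reduced problem are
\begin{gather}
\theta''-\delta\theta'=F(\theta)-v,\label{eq:layer}\\
\bV=F(\bU),\qquad \dot{\bP}=R(\bU),\qquad \dV=c\bU-\bP.\label{eq:reduced}
\end{gather}

\begin{defi}
A \emph{singular wave} $\Gamma_0$ consists of a speed $c_0$, states $u_-<\gamma_1$ and $u_+>\gamma_2$ with $F(u_\pm)=v_*$, and the following orbits.
\begin{itemize}
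\item A solution $\theta$ of \eqref{eq:layer} with $\delta=ac_0$ and $v=v_*$, such that $\theta'>0$ and $\theta(\pm\infty)=u_\pm$.
\item A solution $(\bU_0,\bP_0,\bV_0)$ of \eqref{eq:reduced} on $\zeta\ne0$ with $c=c_0$, such that $\bU_0(-\infty)=0$, $\bU_0(+\infty)=1$, $\bU_0(0\pm)=u_\pm$, $D(\bU_0)>0$, and $\bP_0$ is continuous at $0$. We require that $y_\pm:=\dV_0(0\pm)$ be nonzero.
\end{itemize}
The singular wave is \emph{monotone} if $\dV_0>0$ on both half-lines.
\end{defi}

We write $D_\pm=D(u_\pm)$ and $R_\pm=R(u_\pm)$. Square brackets denote jumps at $\zeta=0$, so that $[u]=u_+-u_-$ and $[R]=R_+-R_-$.

The linearised layer operator $A_0=-\del_\xi^2+\delta\del_\xi+D(\theta)$ annihilates $\theta'$. Its adjoint annihilates $e^{-\delta\xi}\theta'$, which decays exponentially along with its derivatives. We define
\begin{equation}\label{eq:beta}
\varphi=\frac{e^{-\delta\xi}\theta'}{\int e^{-\delta\xi}\theta'\,d\xi},\qquad b=\int\varphi\,\theta'\,d\xi>0,\qquad \beta=ab .
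\end{equation}
The Melnikov integrals of \eqref{eq:layer} with respect to $v$ and $\delta$ are proportional to $\int\varphi=1$ and $-b$. Hence the connection persists precisely along a smooth curve $v=\cV(\delta)$, and $\cV'(ac_0)=b$. This curve is the generalised area rule.

Since $y_\pm\ne0$, for $(c,v)$ near $(c_0,v_*)$ the unstable manifold of $0$ and the stable manifold of $1$ in \eqref{eq:reduced} cross $\{\bV=v\}$ at smoothly varying values $\bP=P_-(c,v)$ and $\bP=P_+(c,v)$. Put $\Phi=P_+-P_-$. We call $\Gamma_0$ \emph{transversal} if $\frac{d}{dc}\Phi(c,\cV(ac))\neq0$ at $c=c_0$.

\subsection{Travelling waves for $0<\eps\ll1$}

A family of travelling waves $\Gamma_\eps=(\bU_\eps,c_\eps)$ \emph{converges to} $\Gamma_0$ if $c_\eps\to c_0$, $\|\bP_\eps-\bP_0\|+\|\bV_\eps-\bV_0\|\to0$, and
\begin{equation}\label{eq:conv}
\sup_{\pm\zeta>0}\bigl|\bU_\eps(\zeta)-\bU_0(\zeta)-\theta(\zeta/\eps)+u_\pm\bigr|\to0\qquad\text{as }\eps\to0 .
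\end{equation}
The next lemma is the standard construction used in \cite{li,blmw}; see \cite{szmolyan} for the general theory.

\begin{lem}\label{lem:exist}
If $\Gamma_0$ is transversal, then a family of travelling waves converges to it.
\end{lem}

\begin{proof}
Append $\dot c=0$ to \eqref{eq:tw}. Where $D>0$ the critical manifold is normally hyperbolic of saddle type, and the end states are saddles of \eqref{eq:reduced}. By Fenichel's theorems \cite{fenichel}, the unstable manifold of $0$ and the stable manifold of $1$, taken over all nearby $c$, converge in $C^1$ to the unions of the fast fibres over the corresponding reduced manifolds. In the section $\{\bU=\theta(0)\}$ these limits are graphs $(\bW,\bP)=(W_\mp(ac,v),P_\mp(c,v))$ over $(c,\bV)=(c,v)$. The difference $W_+-W_-$ vanishes exactly on $v=\cV(ac)$, with nonzero derivative in $v$. Transversality of $\Gamma_0$ therefore says that the graphs meet transversally, and the intersection persists. On each half-line the resulting orbit is attracted, at a rate of order $1/\eps$, to a slow orbit that converges uniformly to the reduced one. This gives the stated convergence.
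\end{proof}

We use three notions of stability. In each, $u$ is the solution of \eqref{eq:master} with initial value $u_0$, and its global existence is part of the assertion.

\begin{defi}\label{def:stab}
\begin{enumerate}
\item[(a)] The family $\Gamma_\eps$ is \emph{uniformly stable on the line} if there are $\bar\eps,\eta,C,\omega>0$ with the following property. If $d=1$, $\eps\le\bar\eps$ and $\eta_0:=\|u_0-\bU_\eps\|\le\eta$, then there are a function $h(t)$ and a number $h_\infty$ with $|h_\infty|\le C\eta_0$ such that
\[
\bigl\|u(\cdot,t)-\bU_\eps(\,\cdot+c_\eps t+h(t))\bigr\|+|h(t)-h_\infty|\le C\eta_0e^{-\omega t}\qquad(t\ge0).
\]
\item[(b)] It \emph{attracts a neighbourhood of} $\Gamma_0$ if there are $\bar\eps,\eta_1>0$ such that, whenever $d=1$, $\eps\le\bar\eps$ and $\|u_0-\bU_0\|\le\eta_1$, the solution converges uniformly and exponentially to a translate of $\Gamma_\eps$.
\item[(c)] Let $d\ge2$ and fix an integer $m>d/2+2$. The family is \emph{stable in} $\R^d$ if for each small $\eps$ there are $\eta_\eps,C_\eps>0$ with the following property. If the norm $\eta_0$ of $u_0-\bU_\eps$ in $H^m\cap L^1_{x'}L^2_{x_1}$ is at most $\eta_\eps$, then $u-\bU_\eps(x_1+c_\eps t)$ is bounded by $C_\eps\eta_0(1+t)^{-(d-1)/4}$ in $H^m$ and by $C_\eps\eta_0(1+t)^{-(d-1)/2}$ in $L^\infty$.
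\end{enumerate}
\end{defi}

\begin{thr}\label{thm:main}
Let $\Gamma_0$ be a monotone singular wave such that
\begin{equation}\label{eq:Q}
Q:=[u]+\beta\Bigl(\frac{R_+}{y_+}-\frac{R_-}{y_-}\Bigr)\ge0 .
\end{equation}
Then a family of travelling waves converges to $\Gamma_0$. Every such family is uniformly stable on the line and is stable in $\R^d$ for all $d\ge2$. If $a>0$, it also attracts a neighbourhood of $\Gamma_0$.
\end{thr}

Condition \eqref{eq:Q} holds whenever $a=0$. It also holds for every $a$ if $R_-\le0\le R_+$, as happens for a bistable reaction term whose unstable zero lies inside the shock. The model of \cite{li,lm1} does not have the latter property, and we treat it separately.

\begin{thr}\label{thm:cubic}
Let $F(u)=2u^3-4u^2+\frac{21}{8}u$ and $R(u)=5u(1-u)(u-\frac15)$. There is $a_V>0$ such that a monotone singular wave exists if and only if $0\le a<a_V$. This wave is unique and satisfies \eqref{eq:Q}, so Theorem \ref{thm:main} applies to it.
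\end{thr}

The proof gives $a_V=1/(4c_V)$, where $c_V$ is the speed of the singular wave of the purely viscous equation. The numerical value $c_V\approx0.1994$ from \cite{lm1}, which we do not use, gives $a_V\approx1.25$.

\section{Spatial eigenvalue problems}\label{sec:eig}

From now on $\Gamma_\eps$ converges to $\Gamma_0$, and we usually omit the subscript $\eps$.

\subsection{The full problem and its essential spectrum}

For a transverse wavenumber $k\ge0$ put $\Delta_k=\del^2-k^2$ and $K_k=(1-\eps a\Delta_k)^{-1}$. The operator $K_k$ has norm at most one on $L^2$ and on $L^\infty$. The linearisation of \eqref{eq:master} in the moving frame is
\[
\cL_kU=-c\dot U+K_k\Bigl(\Delta_k\bigl(D(\bU)U-\eps^2\Delta_kU\bigr)+R'(\bU)U\Bigr).
\]
We abbreviate $\cL=\cL_0$ and $K=K_0$. With
\[
A_\eps=-\eps^2\del^2+\eps ac\,\del+D(\bU),\qquad \nu=\eps a\lambda+\eps^2k^2,
\]
the eigenvalue equation $\cL_kU=\lambda U$ is equivalent to
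\begin{equation}\label{eq:full}
\Delta_kV=(\lambda+c\del-R'(\bU))U,\qquad (A_\eps+\nu)U=V .
\end{equation}
For $\lambda=k=0$ it is solved by $(U,V)=(\dU,\dV)$.

The dispersion relation at an end state $e\in\{0,1\}$, for a wave vector of squared length $\varkappa$, has
\[
\re\lambda=\frac{R'(e)-D(e)\varkappa-\eps^2\varkappa^2}{1+\eps a\varkappa}.
\]
For small $\eps$ this is at most $-r_0:=\max\{R'(0),R'(1)\}<0$. Hence the spectrum of $\cL_k$ on $L^2$ in $\{\re\lambda>-r_0\}$ consists of isolated eigenvalues of finite multiplicity, with exponentially decaying eigenfunctions \cite[Ch.~3]{kp}.

\subsection{Slow eigenvalues and the jump conditions}

In this subsection $D$ and $R'$ are evaluated at $\bU_0$, and $\re\lambda>-r_0$.

\begin{defi}
The number $\lambda$ is a \emph{slow eigenvalue} for the wavenumber $k$ if there is a nonzero triple $(V,P,h)$, with $V,P$ bounded and $h\in\C$, such that
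\begin{gather}
\dot V=\frac{c_0V}{D}-P,\qquad \dot P=\frac{R'-\lambda}{D}\,V-k^2V\qquad(\zeta\ne0),\label{eq:slow}\\
V(0\pm)=h\,(y_\pm+\beta\lambda),\qquad [P]=h\,([R]-\lambda[u]).\label{eq:jump}
\end{gather}
\end{defi}

\begin{remk}
If $\beta=0$, eliminating $h$ from \eqref{eq:jump} gives the jump map of \cite{lm1}. In general \eqref{eq:slow}--\eqref{eq:jump} is the linearisation of a Stefan problem in which $F(u)=\cV(a\times\text{speed})$ on the interface; compare Pego's formal limit \cite{pego}. We will not use this interpretation.
\end{remk}

The bounded solutions of \eqref{eq:slow} on $\pm\zeta>0$ are the multiples of one decaying solution $(V^\pm,P^\pm)$, which can be chosen analytic in $(\lambda,k^2)$. Thus \eqref{eq:jump} is a $3\times3$ linear system for the two multiples and $h$. Up to sign, its determinant is the analytic function $V^+(0)V^-(0)E$, where $S_\pm=P^\pm(0)/V^\pm(0)$ and
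\begin{equation}\label{eq:E}
E(\lambda,k)=\lambda[u]-[R]+S_+(y_++\beta\lambda)-S_-(y_-+\beta\lambda).
\end{equation}
At $\lambda=k=0$ we can take $(V^\pm,P^\pm)=(\dV_0,R(\bU_0))$. So $E$ is analytic in $(\lambda,k^2)$ near the origin, and $E(0,0)=0$. We write $E_\lambda$ and $E_{k^2}$ for its partial derivatives at the origin.

Our compactness argument produces the slow problem in a different form. Given $s=(s_1,s_2)\in\C^2$ and a source $f$, we seek a bounded continuous function $n$ with
\begin{equation}\label{eq:S}
\Delta_kn=(\lambda+c_0\del-R')\frac nD+s_1\dU_0+s_2\dV_0-f,\qquad n(0)=\beta s_1 .
\end{equation}
The equation is meant in distributions on $\R$, so $\dU_0$ includes the Dirac mass $[u]\delta_0$.

\begin{lem}\label{lem:slow}
\begin{enumerate}
\item[(i)] Let $s=h(\lambda,k^2)$. Then $n$ solves \eqref{eq:S} if and only if $V=n+h\dV_0$ satisfies \eqref{eq:slow}--\eqref{eq:jump}, with $f$ added to the equation for $\dot P$.
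\item[(ii)] Let $\lambda=k=0$ and $f=0$. If \eqref{eq:S} has a solution, then $s_1E_\lambda+s_2E_{k^2}=0$. If $s=0$, then $n=0$.
\item[(iii)] $E_\lambda=\frac{d}{dc}\Phi(c,\cV(ac))$ at $c=c_0$.
\item[(iv)] If $\lambda\ge0$ and $\lambda+k^2$ is large, then $V^\pm(0)\ne0$ and $\pm S_\pm=(k^2+\lambda/D_\pm)^{1/2}+O(1)$. In particular $E(\lambda,k)\to+\infty$ as $\lambda\to+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On $\zeta\neq0$ this follows by substitution, with $P=c_0n/D-\dot n+hR(\bU_0)$. The condition $n(0)=\beta s_1$ is the first part of \eqref{eq:jump}. The coefficient of $\delta_0$ in \eqref{eq:S} vanishes when the \emph{defect} $s_1[u]-[\dot n-c_0n/D]$ does, and this is the second part.

(ii) Near $\lambda=k=0$ we have $V^\pm(0)\ne0$. So for every $s$ there is a unique bounded $n$ that solves \eqref{eq:S} on $\zeta\ne0$ with $n(0)=\beta s_1$. Its defect is linear in $s$, with coefficients analytic in $(\lambda,k^2)$. For $s=(\lambda,k^2)$ the defect equals $E(\lambda,k)$, by the calculation in (i). At the origin it is therefore $s_1E_\lambda+s_2E_{k^2}$.

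(iii) Differentiate the two reduced orbits with respect to $c$, keeping $\bV(0\pm)=\cV(ac)$. Then $n=\del_c\bV$ is the function in (ii) for $s=(1,0)$, and its defect is $\del_c[c\bU-\dV]=\del_c[\bP]$.

(iv) Put $\Omega=(k^2+\lambda/D)^{1/2}$, so that $|\dot\Omega|\le C\Omega$. The quotient $S=P/V$ satisfies $\dot S=S^2-\Omega^2+(R'-c_0S)/D$. Fix a large constant $C_1$ and let $\Omega\gg C_1$. The band $|S-\Omega|\le C_1$ is backward invariant on $\zeta>0$ and contains $P^+/V^+$ near $+\infty$. The band $|S+\Omega|\le C_1$ is forward invariant on $\zeta<0$ and contains $P^-/V^-$ near $-\infty$.
\end{proof}

\subsection{The stability criterion and an outline of its proof}

We consider two conditions on the singular wave.
\begin{enumerate}
\item[(S1)] For $k=0$ the only slow eigenvalue with $\re\lambda\ge0$ is $\lambda=0$, and $E_\lambda\ne0$.
\item[(S2)] For $k>0$ there is no slow eigenvalue with $\re\lambda\ge0$. Moreover $d_\perp:=E_{k^2}/E_\lambda>0$ and $y_++y_->0$.
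\end{enumerate}
By Lemmas \ref{lem:slow}(iii) and \ref{lem:exist}, condition (S1) implies that a family of waves converges to $\Gamma_0$.

\begin{thr}\label{thm:criterion}
Let $\Gamma_\eps$ converge to a singular wave $\Gamma_0$, not necessarily monotone.
\begin{enumerate}
\item[(a)] If \textup{(S1)} holds, the family is uniformly stable on the line. If also $a>0$, it attracts a neighbourhood of $\Gamma_0$.
\item[(b)] If \textup{(S1)} and \textup{(S2)} hold, the family is stable in $\R^d$ for every $d\ge2$.
\item[(c)] If $\lambda_0$ is a slow eigenvalue for some $k\ge0$ and $\re\lambda_0>0$, then $\cL_k$ has an eigenvalue that tends to $\lambda_0$ as $\eps\to0$.
\end{enumerate}
\end{thr}

\begin{remk}
The last two inequalities in (S2) cannot be reversed. If $d_\perp<0$, then $E$ has a positive zero $\lambda\approx-d_\perp k^2$ for small $k$. If $y_++y_-<0$, then Lemma \ref{lem:slow}(iv) gives $E(0,k)=k(y_++y_-)+O(1)<0$ for large $k$, and again $E(\cdot,k)$ has a positive zero. The latter is the Mullins--Sekerka instability \cite{ms}. So Theorem \ref{thm:criterion} leaves only borderline cases undecided.
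\end{remk}

The proof has three steps. First, Lemma \ref{lem:high} disposes of frequencies beyond the natural scale of the layer. Second, Lemma \ref{lem:compact} shows that at all other frequencies a solution of the full problem must come from a solution of the slow one. This yields a uniform resolvent estimate, the location of the transverse spectrum, and part (c). Third, Section \ref{sec:nonlinear} deduces parts (a) and (b).

\section{Comparison of the full and slow problems}\label{sec:compare}

Write $\la=1+|\lambda|$ and $\Sigma_\gamma=\{\lambda:\re\lambda\ge-\gamma\la\}$. For $\gamma>0$ this set contains a neighbourhood of $0$ and a sector of opening greater than $\pi$. We define a time scale $\tau$ and an exponent $r$ by
\[
(\tau,r)=(\eps,0)\ \text{ if }a>0,\qquad(\tau,r)=(\eps^2,\tfrac12)\ \text{ if }a=0.
\]
Constants in this section do not depend on $\eps$, $\lambda$ or $k$.

\subsection{Preliminary estimates}\label{sec:prelim}

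Let $\eps\to0$ along a sequence, and let $\zeta_\eps$ be any points. By \eqref{eq:tw} the functions $\xi\mapsto\bU(\zeta_\eps+\eps\xi)$ are bounded in $C^2$, so a subsequence converges in $C^1_{\rm loc}$. By \eqref{eq:conv}, the limit is a translate of $\theta$ if $\zeta_\eps/\eps$ is bounded. It is a constant $u_*$ with $D(u_*)>0$ if $|\zeta_\eps|/\eps\to\infty$. Up to translation, the corresponding limit of $A_\eps$ is
\begin{equation}\label{eq:B}
B=A_0\qquad\text{or}\qquad B=-\del_\xi^2+\delta\del_\xi+D(u_*).
\end{equation}
We also see that $\eps\dU$ and $\dV=c\bU-\bP$ are uniformly bounded.

\begin{lem}\label{lem:liouville}
Let $\re\nu\ge0$. A bounded solution of $(B+\nu)q=0$ vanishes, unless $B=A_0$, $\nu=0$ and $q$ is a multiple of $\theta'$. If $\delta=0$, then $B$ is self-adjoint and nonnegative on $L^2$.
\end{lem}

\begin{proof}
The spatial exponents at infinity are $\delta/2\pm(\delta^2/4+D+\nu)^{1/2}$ with $D>0$, and the root has real part greater than $|\delta|/2$. This settles the constant coefficient case. For $B=A_0$ it shows that $e^{-\delta\xi/2}q$ lies in $L^2$. If nonzero, this function is an eigenfunction of $-\del_\xi^2+\delta^2/4+D(\theta)$ with eigenvalue $-\nu$. That operator has the positive null function $e^{-\delta\xi/2}\theta'$, so it is nonnegative and its kernel is one-dimensional.
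\end{proof}

We measure the displacement of the layer by the functional
\[
\ell(U)=\int\varphi(\xi)U(\eps\xi)\,d\xi\Big/\int\varphi(\xi)\dU(\eps\xi)\,d\xi .
\]
The denominator is $(b+o(1))/\eps$. Therefore
\begin{equation}\label{eq:ell}
\ell(\dU)=1,\qquad|\ell(\del_\xi^iU)|\le C_i\,\eps\|U\|\quad(i\ge0),
\end{equation}
and the projection $\Pi U=U-\ell(U)\dU$ is uniformly bounded on $L^\infty$. For $f_0,f_1,f_2\in L^\infty$ we put
\begin{equation}\label{eq:source}
f=f_0+\del f_1+K\del^2f_2,\qquad \cF=\la^{-1}\|f_0\|+\la^{-r}\|f_1\|+\|f_2\| .
\end{equation}

\begin{lem}\label{lem:high}
There is $M$ such that the following holds for small $\eps$. If $\lambda\in\Sigma_{1/2}$ and $\tau|\lambda|+\eps^2k^2\ge M$, then $\lambda-\cL_k$ is invertible on $L^2$ and on $L^\infty$, with inverse of norm at most $C\tau$. If moreover $k=0$, then $\|(\lambda-\cL)^{-1}f\|\le C\cF$.
\end{lem}

\begin{proof}
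Put $\Delta_\xi=\del_\xi^2-\eps^2k^2$. Using $\eps aK_k\Delta_k=K_k-1$, we find
\begin{equation}\label{eq:scaled}
\begin{aligned}
\eps a\cL_k&=\Delta_\xi-\eps ac\,\del+(K_k-1)\bigl(D(\bU)-\eps/a\bigr)+\eps aK_kR'(\bU)&&(a>0),\\
\eps^2\cL_k&=-\Delta_\xi^2+\Delta_\xi D(\bU)-\eps c\,\del_\xi+\eps^2R'(\bU)&&(a=0).
\end{aligned}
\end{equation}
For $|\arg z|\le7\pi/8$ and $i=0,1,2$, the operator $(z-\del_\xi^2)^{-1}\del_\xi^i$ has norm at most $C|z|^{i/2-1}$ on both spaces. If $a>0$ we apply this with $z=\nu$. If $a=0$ we apply it to the two factors of $\eps^2\lambda+\Delta_\xi^2$, for which $z=\eps^2k^2\pm i\eps\sqrt\lambda$. For large $M$, the remaining terms in \eqref{eq:scaled} are absorbed by a Neumann series.

When $k=0$, the series bounds the norm of $(\tau\lambda-\tau\cL)^{-1}\del_\xi^i$ by $C|\tau\lambda|^{i/2-1}$ for $a>0$ and $i\le1$, and by $C|\tau\lambda|^{i/4-1}$ for $a=0$ and $i\le2$. The last claim follows, because $\tau K\del^2$ equals $(K-1)/a$ in the first case and $\del_\xi^2$ in the second.
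\end{proof}

\subsection{The bordered system and its limits}

Write $U=q+h\dU$ and $V=n+h\dV$, with $h=\ell(U)$. Substituting into \eqref{eq:full} and allowing sources, we obtain
\begin{gather}
\Delta_kn=(\lambda+c\del-R'(\bU))q+s_1\dU+s_2\dV-f_0-\del f_1,\label{eq:b1}\\
(A_\eps+\nu)q+\sigma\,\eps\dU=n+g_0+\eps\del g_1,\qquad\ell(q)=0,\label{eq:b2}
\end{gather}
where $s=h(\lambda,k^2)$ and $\sigma=as_1+\eps s_2$. We call $s$ \emph{admissible} if it has this form, or if $\lambda=k=s_2=0$. We measure frequencies and solutions by
\[
\rho=(1+|\lambda|+k^2)^{1/2},\qquad N=\|q\|+\|n\|+(a+\rho^{-1})|s_1|+(\eps+\rho^{-2})|s_2| .
\]

\begin{lem}\label{lem:compact}
Consider a sequence of solutions of \eqref{eq:b1}--\eqref{eq:b2}, with admissible $s$, along which $\eps\to0$ and
\[
\re\lambda\ge-o(1)\la,\qquad\tau|\lambda|+\eps^2k^2\le M,\qquad N\le1,\qquad\rho^{-1}\|f_1\|+\|g_0\|+\|g_1\|\to0 .
\]
The following statements hold along a subsequence.
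\begin{enumerate}
\item[(a)] Suppose that $(\lambda,k)$ converges and that $f_0\to f$ uniformly. Then $s$ converges, $n$ converges locally uniformly, and the limits solve \eqref{eq:S}. If $f$ and the limits of $n$ and $s$ all vanish, then $N\to0$.
\item[(b)] Suppose that $\rho\to\infty$ and $\rho^{-2}\|f_0\|\to0$, and that either $k\equiv0$ or $y_++y_->0$. Then $N\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
We pass to subsequences freely, and a star denotes a limit. Both $\nu$ and $\eps\rho$ are bounded, and $\re\nu_*\ge0$. In Steps 1--3 we assume that $\eps\rho\to0$.

\emph{Step 1: the fast variable.} In the variable $z=\rho\zeta$, equation \eqref{eq:b1} reads
\begin{equation}\label{eq:nz}
n_{zz}=\rho^{-2}\bigl(k^2n+(\lambda-R'(\bU))q+s_2\dV-f_0\bigr)+\rho^{-1}\del_z\bigl(cq+s_1\bU-f_1\bigr).
\end{equation}
The right side is a bounded function plus the derivative of a bounded function. Hence $n$ is uniformly Lipschitz in $z$, and so asymptotically constant on the scale $\eps$. In the same way, \eqref{eq:b2} shows that $q$ is uniformly Lipschitz in $\xi$. We may therefore pass to the limit in \eqref{eq:b2} near any points $\zeta_\eps$. If $|\zeta_\eps|/\eps\to\infty$, Lemma \ref{lem:liouville} shows that the limit of $q$ is constant, so that
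\begin{equation}\label{eq:outer}
q(\zeta_\eps)-\frac{n(\zeta_\eps)}{D(\bU(\zeta_\eps))+\nu}\to0 .
\end{equation}
At $\zeta_\eps=0$ the limit satisfies $(A_0+\nu_*)q_*+\sigma_*\theta'=\lim n(0)$ and $\int\varphi q_*=0$. Integrating against $\varphi$ gives
\begin{equation}\label{eq:kinetic}
\lim n(0)=b\,\sigma_* .
\end{equation}
If this limit is zero, then $q_*=0$ by Lemma \ref{lem:liouville}. Choosing $\zeta_\eps$ with $|q(\zeta_\eps)|\ge\|q\|/2$, we conclude that $\|n\|\to0$ implies $\|q\|\to0$.

\emph{Step 2: bounded frequencies.} In case (a) we have $\nu_*=0$, and $n$ converges locally uniformly. By \eqref{eq:outer}, $q$ converges boundedly to $n_*/D(\bU_0)$ on $\zeta\ne0$. Thus \eqref{eq:b1} and \eqref{eq:kinetic} converge to \eqref{eq:S}.

Suppose that $f$, $n_*$ and $s_*$ vanish but that $\|n\|$ does not tend to zero. Translate to points where $|n|\ge\|n\|/2$. These points tend to infinity, so we obtain a nonzero bounded solution of the constant coefficient equation
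\[
\Delta_kn=(\lambda+c_0\del-R'(e))\,n/D(e),\qquad e\in\{0,1\}.
\]
This equation has no imaginary spatial exponent when $\re\lambda\ge0$, which is a contradiction. Hence $\|n\|\to0$, and $N\to0$ by Step 1.

\emph{Step 3: intermediate frequencies.} Let $\rho\to\infty$ and $\eps\rho\to0$. Now $s=h(\lambda,k^2)$, and $|h|(|\lambda|+k^2)\le\rho+\rho^2$ shows that $h$ is bounded. After conjugating, and multiplying by a constant of modulus one, we may assume that $\im\lambda\ge0$ and $h\ge0$. Let
\[
J=\lim s_1/\rho,\qquad\Lambda=\lim\lambda/\rho^2,\qquad\varkappa=\lim k^2/\rho^2 .
\]
Then $|\Lambda|+\varkappa=1$, and $h_*\Lambda=0$ because $h\lambda/\rho$ is bounded. The numbers $J$, $\Lambda$ and $\lim as_1$ lie in the closed first quadrant, and $\lim\eps s_2\ge0$. So $\sigma_*$ also lies in that quadrant. If $\Lambda\ne0$, then $\nu_*=\lim\eps a\lambda$ is a nonnegative multiple of $\Lambda$. It follows that
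\[
\mu_\pm=\Bigl(\varkappa+\frac{\Lambda}{D_\pm+\nu_*}\Bigr)^{1/2}\quad\text{satisfies}\quad\mu_\pm\neq0,\quad0\le\arg\mu_\pm\le\pi/4 .
\]
For $\pm z>0$ we have $\bU(z/\rho)\to u_\pm$ and $\dV(z/\rho)\to y_\pm$. By \eqref{eq:outer} and $h_*\Lambda=0$, the limit of \eqref{eq:nz} is
\[
\del_z^2n_*=\mu_\pm^2(n_*+h_*y_\pm)+J[u]\delta_0,\qquad\text{with the sign that of }z.
\]
Boundedness and \eqref{eq:kinetic} force $n_*+h_*y_\pm=(b\sigma_*+h_*y_\pm)e^{-\mu_\pm|z|}$. The jump in the derivative then gives
\begin{equation}\label{eq:lop}
[u]J+b\sigma_*(\mu_++\mu_-)+h_*(\mu_+y_++\mu_-y_-)=0 .
\end{equation}

If $k\equiv0$, then $h=s_1/\lambda\to0$. Otherwise $h_*>0$ would give $\Lambda=0$ and $\mu_\pm=1$, and the real part of \eqref{eq:lop} would be at least $h_*(y_++y_-)>0$. So $h_*=0$ in both cases. The two remaining terms of \eqref{eq:lop} lie in the cone $0\le\arg\le3\pi/4$, so each of them vanishes. Hence $J=\sigma_*=0$ and $n_*=0$, and all the terms of $N$ that involve $s$ tend to zero.

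Near points $\zeta_\eps$ with $\rho|\zeta_\eps|\to\infty$, the limit of \eqref{eq:nz} is $n_{zz}=\mu^2n$ for a constant $\mu$ with $\re\mu>0$. This equation has no nonzero bounded solution. Therefore $\|n\|\to0$, and $N\to0$ by Step 1.

\emph{Step 4: frequencies on the scale of the layer.} It remains to prove (b) when $\eps\rho$ has a positive limit. Then $|h|(|\lambda|/\rho+\eps k^2)\le1$ gives $h=O(\eps)$. So $U=q+h\dU$ and $V=n+h\dV$ are uniformly bounded. Conversely $|h|\le C\eps\|U\|$ by \eqref{eq:ell}, and hence $N\le C(\|U\|+\|V\|)$.

The pair $(U,V)$ solves \eqref{eq:full} with the sources of \eqref{eq:b1}--\eqref{eq:b2}, and so it is uniformly Lipschitz in $\xi$. If $N$ does not tend to zero, we rescale about points where $|U|+|V|$ is at least half its supremum. This gives a nonzero bounded solution of
\[
V''-\varkappa V=\Lambda U,\qquad(B+\nu_*)U=V,
\]
where now $\Lambda=\lim\eps^2\lambda$ and $\varkappa=\lim\eps^2k^2$. Here $\re\Lambda\ge0$ and $|\Lambda|+\varkappa>0$.

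If $\Lambda=0$, then $\varkappa>0$ and so $V=0$. Since $\re\nu_*\ge\varkappa$, Lemma \ref{lem:liouville} gives $U=0$. If $\Lambda\ne0$, then $a=0$, so $\delta=0$ and $\nu_*=\varkappa$. The symbols at infinity, $\Lambda+(\varsigma^2+\varkappa)(\varsigma^2+\varkappa+D)$ with $\varsigma\in\R$, do not vanish. Thus $U$ and $V$ decay exponentially, and
\[
\int\bigl(|V'|^2+\varkappa|V|^2\bigr)\,d\xi+\Lambda\,\langle U,(B+\varkappa)U\rangle_{L^2}=0 .
\]
Taking real parts and using $B\ge0$, we find $V=0$ and then $U=0$. Both cases are contradictory.
\end{proof}

\subsection{Control from the slow problem}

\begin{prop}\label{prop:res}
Assume \textup{(S1)}. There are $\gamma,C>0$ such that for all small $\eps$, all $\lambda\in\Sigma_\gamma$ and all $f$ as in \eqref{eq:source}, the problem
\begin{equation}\label{eq:bordered}
(\lambda-\cL)q+s\dU=f,\qquad\ell(q)=0,
\end{equation}
has a unique solution $(q,s)\in L^\infty\times\C$. The solution is analytic in $\lambda$ and satisfies
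\begin{equation}\label{eq:res}
\|q\|+\la^{-r}|s-\ell(f_0)|\le C\cF .
\end{equation}
In particular, the spectrum of $\cL$ in $\Sigma_\gamma$ is the algebraically simple eigenvalue $0$.
\end{prop}

\begin{proof}
We first prove \eqref{eq:res} for any bounded solution. Suppose that $\tau|\lambda|\ge M$. Then $U=q+(s/\lambda)\dU$ solves $(\lambda-\cL)U=f$, so $\|q\|=\|\Pi U\|\le C\cF$ by Lemma \ref{lem:high}. Applying $\ell$ to \eqref{eq:bordered}, and using \eqref{eq:ell} and \eqref{eq:scaled}, we get
\[
|s-\ell(f_0)|\le C\eps\tau^{-1}(\|q\|+\|f_2\|)+C\|f_1\| .
\]
This proves \eqref{eq:res}, because $\eps\tau^{-1}\le C\la^r$ in the present range.

Now suppose that $\tau|\lambda|\le M$, and put
\[
n=(A_\eps+\nu)q+\eps as\dU+f_2-\eps a(f_0+\del f_1).
\]
Then \eqref{eq:b1}--\eqref{eq:b2} hold with $k=0$, $(s_1,s_2)=(s,0)$, $g_0=\eps af_0-f_2$ and $g_1=af_1$. Both $n$ and $\ddot n$ lie in $W^{-2,\infty}$, so $n$ is bounded. We claim that for some $\gamma>0$ and all small $\eps$,
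\begin{equation}\label{eq:apriori}
N\le C\bigl(\rho^{-2}\|f_0\|+\rho^{-1}\|f_1\|+\|g_0\|+\|g_1\|\bigr).
\end{equation}
Otherwise there is a sequence as in Lemma \ref{lem:compact} with $N=1$, along which the bracket tends to zero. By part (b) of that lemma, $\lambda$ is bounded. By part (a) we obtain a nonzero solution $(n,s_1,0)$ of \eqref{eq:S} with $f=0$, $k=0$ and $\re\lambda\ge0$. If $\lambda\ne0$, this contradicts (S1) by Lemma \ref{lem:slow}(i). If $\lambda=0$, it contradicts $E_\lambda\ne0$ by Lemma \ref{lem:slow}(ii). So \eqref{eq:apriori} holds. In the present range its right side is at most $C\cF$, and $|\ell(f_0)|\le C\la^{r-1}\|f_0\|$. Since also $a+\rho^{-1}\ge\la^{-r}/C$, we obtain \eqref{eq:res}.

Problem \eqref{eq:bordered} is the resolvent equation of $\Pi\cL$ on $\ker\ell\subset L^\infty$, which represents $\cL$ modulo $\dU$. Its resolvent set contains all large real $\lambda$ by Lemma \ref{lem:high}, and is relatively closed in $\Sigma_\gamma$ by \eqref{eq:res}. It therefore contains the connected set $\Sigma_\gamma$, which proves the last assertion. For general $f$, solve at one large real $\lambda$ by Lemma \ref{lem:high} and use the resolvent identity.
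\end{proof}

\begin{prop}\label{prop:trans}
Assume \textup{(S1)} and \textup{(S2)}. There is $\gamma>0$ such that for all small $\eps$ and all $k>0$, the spectrum of $\cL_k$ on $L^2$ lies in $\{\re\lambda\le-\gamma\min(k^2,1)\}$.
\end{prop}

\begin{proof}
Otherwise there are eigenvalues with $\re\lambda\ge-o(1)\min(k^2,1)$ along a sequence $\eps\to0$. By Lemma \ref{lem:high} they satisfy $\tau|\lambda|+\eps^2k^2\le M$. The eigenfunctions give solutions of \eqref{eq:b1}--\eqref{eq:b2} without sources, which we normalise by $N=1$. By Lemma \ref{lem:compact}, we may assume that $(\lambda,k)$ converges and that there is a nonzero limiting solution $(n_*,s_*)$ of \eqref{eq:S}.

If the limit of $(\lambda,k)$ is not the origin, Lemma \ref{lem:slow}(i) contradicts (S1) or (S2). If it is the origin, Lemma \ref{lem:slow}(ii) shows that $s_*$ is a nonzero multiple of $(-d_\perp,1)$. Then $\lambda/k^2=s_1/s_2\to-d_\perp<0$, contrary to the choice of $\lambda$.
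\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(c)]
By Lemma \ref{lem:slow}(iv) the slow eigenvalues for a given $k$ are isolated. Take a small closed disc about $\lambda_0$, contained in $\{\re\lambda>0\}$, with no slow eigenvalue on its boundary. Suppose that $\cL_k$ has no spectrum in the disc along a sequence $\eps\to0$.

Let $f\in C_c^\infty(\R\setminus\{0\})$. The function $U=(\lambda-\cL_k)^{-1}K_kf$ gives a solution $(q,n,s)$ of \eqref{eq:b1}--\eqref{eq:b2} whose only source is $f_0=f$, and which is analytic in $\lambda$ on the disc. On the boundary, $N$ is uniformly bounded. Indeed, if it were not, division by $N$ and Lemma \ref{lem:compact}(a) would produce a slow eigenvalue there. By the maximum modulus principle $N$ is bounded at $\lambda_0$. Lemma \ref{lem:compact}(a) now shows that \eqref{eq:slow}--\eqref{eq:jump} is solvable at $\lambda_0$ for every such source $f$.

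Take solutions of \eqref{eq:slow} near $0\pm$ with arbitrary Cauchy data and cut off $V$ away from $0$. Let $f$ be the source that this creates. Subtracting the cut-off functions from the solution just found, we see that the $3\times3$ system \eqref{eq:jump} is solvable for every right-hand side. This is impossible at a slow eigenvalue.
\end{proof}

\section{Nonlinear stability}\label{sec:nonlinear}

For fixed $\eps$, equation \eqref{eq:master} can be written as
\begin{equation}\label{eq:semilinear}
\del_tu=(1-\eps a\Delta)^{-1}\bigl(\Delta F(u)-\eps^2\Delta^2u+R(u)\bigr).
\end{equation}
This is a semilinear parabolic equation with principal part $(\eps/a)\Delta$ or $-\eps^2\Delta^2$. It is locally well posed in $L^\infty$ and in $\bU+H^m$. Bounded distributional solutions satisfy Duhamel's formula and are therefore unique.

\subsection{Uniform stability on the line}\label{sec:line}

Fix $T>0$. For a function $f$ on $(0,T]$ with values in a Banach space, put
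\[
\|f\|_{\alpha,\kappa}=\sup_{0<t\le T}t^\kappa\Bigl(\|f(t)\|+\sup_{0<\varsigma\le t/2}(t/\varsigma)^\alpha\|f(t)-f(t-\varsigma)\|\Bigr).
\]
Let $\cC^\alpha_\kappa$ be the space on which this norm is finite. The following form of maximal regularity (compare \cite[Ch.~4]{lunardi}) is proved in Appendix \ref{app:mult}.

\begin{lem}\label{lem:mult}
Let $\cT(\lambda)$ be an analytic operator-valued function with $\|\cT(\lambda)\|\le\la^p$ on $\Sigma_\gamma$. Suppose that $\alpha$ and $\alpha-p$ lie in $(0,1)$, and that $\kappa$ and $\kappa+p$ lie in $[0,1)$. Then the Laplace multiplier $\cT(\del_t)$ maps $\cC^\alpha_\kappa$ to $\cC^{\alpha-p}_{\kappa+p}$. Its norm is bounded in terms of $\alpha,\kappa,p,\gamma$ and $T$ only.
\end{lem}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:criterion}(a)]
All constants below are independent of $\eps$. We begin by fixing the initial phase. The function
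\[
\tilde h\mapsto\int\varphi(\xi+\tilde h)u_0(\eps\xi)\,d\xi-\int\varphi(\xi)\bU(\eps\xi)\,d\xi
\]
is $O(\eta_0)$ at $\tilde h=0$, and its derivative is $-b+o(1)+O(\eta_0+|\tilde h|)$. So it has a zero $\tilde h=O(\eta_0)$. With $h(0)=\eps\tilde h$, the function $q_0=u_0(\cdot-h(0))-\bU$ satisfies $\ell(q_0)=0$. Since $\eps\dU$ is bounded, $\|q_0\|\le C\eta_0$.

We seek the solution in the form $u(x,t)=(\bU+q)(x+ct+h(t),t)$ with $\ell(q)=0$, and put $s=dh/dt$. Then \eqref{eq:semilinear} becomes
\begin{equation}\label{eq:mod}
\del_tq-\cL q+s\dU=KN_R(q)-\del(sq)+K\del^2N_F(q),
\end{equation}
where $N_F(q)=F(\bU+q)-F(\bU)-F'(\bU)q$, and $N_R$ is defined in the same way. The Laplace transform of \eqref{eq:mod} has the form \eqref{eq:bordered}, with $q_0$ as an additional source of type $f_0$.

Let $(q_{\rm lin},s_{\rm lin})$ be the contribution of $q_0$. By \eqref{eq:res} and $\ell(q_0)=0$, its two components have transforms bounded on $\Sigma_\gamma$ by $C\la^{-1}\|q_0\|$ and $C\la^{r-1}\|q_0\|$. Inverting along the usual sectorial contours gives, for some $\omega_0>0$ and for $i=0,1$,
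\[
t^i\|\del_t^iq_{\rm lin}(t)\|+t^{i+r}|\del_t^is_{\rm lin}(t)|\le C_0e^{-\omega_0t}\|q_0\| .
\]
Fix $T$ with $C_0e^{-\omega_0T}\le1/4$. We solve for $(q,s)$ in the space
\[
X=\cC^{3/4}_0(L^\infty)\times\cC^{3/4-r}_r(\C).
\]
On the ball of radius $\eta'\le1$ in $X$, the sources
\[
f_0=KN_R(q)\in\cC^{3/4}_0,\qquad f_2=N_F(q)\in\cC^{3/4}_0,\qquad f_1=-sq\in\cC^{3/4-r}_r
\]
vanish at the origin and have Lipschitz constant at most $C\eta'$. By \eqref{eq:res} and \eqref{eq:ell}, the multipliers that take $f_0$ and $f_2$ to $(q,s)$ satisfy the hypothesis of Lemma \ref{lem:mult} with $p=0$ for $q$ and $p=r$ for $s$. Those that take $f_1$ to $(q,s)$ satisfy it with $p=-r$ and $p=0$. In each case the lemma returns us to $X$.

For small $\|q_0\|$ the contraction mapping theorem therefore gives a solution of \eqref{eq:mod} on $(0,T]$, with initial value $q_0$ and $\ell(q)=0$, such that
\[
\|(q,s)-(q_{\rm lin},s_{\rm lin})\|_X\le C\|q_0\|^2 .
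\]
Since $s$ is integrable, the corresponding $u$ is a bounded distributional solution of \eqref{eq:semilinear}, and hence is the solution with initial value $u_0$. If $\eta$ is small, then
\[
\|q(T)\|\le\tfrac12\|q_0\|,\qquad\sup_{t\le T}\|q(t)\|+\int_0^T|s|\,dt\le C\|q_0\| .
\]
We repeat the construction from $q(T)$, then from $q(2T)$, and so on. This proves the estimate in Definition \ref{def:stab}(a), with $\omega=(\log2)/T$.
\end{proof}

\subsection{Data near the discontinuous profile}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:criterion}(a)]
Let $a>0$, and let $\eta$ be the radius found above. In the variables $\xi=x/\eps$ and $\mathsf t=t/(\eps a)$, the identity used for \eqref{eq:scaled} turns \eqref{eq:semilinear} into
\begin{equation}\label{eq:ac}
\del_{\mathsf t}u=u''+(K-1)\bigl(F(u)-\eps u/a\bigr)+\eps aKR(u).
\end{equation}
Let $z$ solve the bistable equation $\del_{\mathsf t}z=z''+v_*-F(z)$, with $z(\xi,0)=u_\pm$ for $\pm\xi>0$. By the theorem of Fife and McLeod \cite{fm}, $z$ converges uniformly to a translate of the front $\theta(\xi+\delta\mathsf t)$. So there are $T_1$ and $\xi_1$ with $\|z(\cdot,T_1)-\theta(\cdot+\xi_1)\|\le\eta/2$.

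The function $\tilde U(x)=\bU_0(x)-u_\pm$, for $\pm x>0$, is bounded and Lipschitz and vanishes at $0$. Put $\tilde u=z+\tilde U(\eps\xi)$, whose initial value is $\bU_0$. For $\mathsf t\le T_1$ and $\pm\xi>0$ we have $|z-u_\pm|\le Ce^{-|\xi|}$ and $|\tilde U|\le C\eps|\xi|$. Therefore
\[
F(\tilde u)-F(z)+v_*=\bV_0+O(\eps),\qquad F(\tilde u)=\bV_0+O(e^{-|\xi|}).
\]
The operator $K$ is convolution in $x$ with a probability density of width $\sqrt{\eps a}$, and $\bV_0$ is Lipschitz. Hence $KF(\tilde u)=\bV_0+O(\sqrt\eps)$. It follows that $\tilde u$ solves \eqref{eq:ac} up to a residual $O(\sqrt\eps)+\del_\xi O(\eps)$.

The lower-order terms in \eqref{eq:ac} are locally Lipschitz on $L^\infty$, uniformly in $\eps$. Duhamel's formula and Gronwall's inequality give $\|u-\tilde u\|\le C(\eta_1+\sqrt\eps)$ for $\mathsf t\le T_1$. By \eqref{eq:conv}, if $\eta_1$ and $\eps$ are small, then at $\mathsf t=T_1$ the solution lies within $\eta$ of $\bU_\eps(\cdot+\eps\xi_1)$. Section \ref{sec:line} now applies.
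\end{proof}

\subsection{Stability in several dimensions}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(b)]
Here $\eps$ is fixed and constants may depend on it. We work in the moving frame, put $d'=d-1$, and write $\cL$ for the linearisation on $\R^d$. It is sectorial, and the Fourier transform in $x'$ turns it into $\cL_{|k|}$ with $k\in\R^{d'}$. Let $e^*$ be the adjoint null function of $\cL_0$, normalised by $\langle e^*,\dU\rangle=1$. It is smooth and decays exponentially.

\emph{Linear estimates.} The operators $\cL_{|k|}$ depend analytically on $|k|^2$. By Propositions \ref{prop:res} and \ref{prop:trans}, there is $k_0>0$ such that for $|k|\le k_0$,
\[
e^{t\cL_{|k|}}=e^{\lambda(k)t}\mathcal P_k+O(e^{-\gamma't}),\qquad\re\lambda(k)\le-\gamma|k|^2,\qquad\mathcal P_k=\dU\langle e^*,\cdot\rangle+O(|k|^2),
\]
for some $\gamma'>0$. On functions with $|k|\ge k_0/2$ the semigroup decays exponentially. Indeed, by Proposition \ref{prop:trans}, Lemma \ref{lem:high} and continuity, the resolvents are uniformly bounded there on a half-plane $\re\lambda\ge-\gamma'$.

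Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|k|\le k_0/2$ and to $0$ for $|k|\ge k_0$. Define the phase $\cS U$ by $\widehat{\cS U}(k)=\chi(k)\langle e^*,\hat U(\cdot,k)\rangle$. All its Sobolev norms are equivalent. Put
\[
|U|_0=\|U\|_{H^m},\qquad|U|_1=\|U-\dU\,\cS U\|_{H^m}+\|\Delta\cS U\|_{L^2}.
\]
Let $Y=H^{m'}\cap L^1_{x'}L^2_\zeta$, where $m'=m$ if $a>0$ and $m'=m-2$ if $a=0$. The expansion above, Plancherel's theorem and parabolic smoothing give
\begin{equation}\label{eq:lindecay}
\begin{aligned}
|e^{t\cL}f|_i&\le C(1+t^{-1/2})(1+t)^{-d'/4-i}\|f\|_Y\qquad(i=0,1),\\
\|e^{t\cL}f\|&\le C(1+t^{-1/2})(1+t)^{-d'/2}\|f\|_Y .
\end{aligned}
\end{equation}
The term $t^{-1/2}$ can be omitted if the $H^m$ norm of $f$ is used in place of its $H^{m'}$ norm. Since $\langle e^*,\cL_{|k|}\,\cdot\,\rangle=O(|k|^2)$, we also have $\|\cS\cL U\|_{L^2}\le C|U|_1$.

\emph{The nonlinear terms.} Write $\bU_h=\bU(\zeta+h(x',t))$ and
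\[
u=\bU_h+v,\qquad h=\cS U,\qquad v=U-h\dU .
\]
The map $U\mapsto u-\bU$ differs from the identity by the quadratic term $\bU_h-\bU-h\dU$. So it defines $U$ as long as $u-\bU$ is small in $H^m$. Put
\[
\mathcal G(u)=-c(1-\eps a\Delta)\del u+\Delta F(u)-\eps^2\Delta^2u+R(u).
\]
Then $\del_tU=\cL U+\cN$, where
\[
\cN=(1-\eps a\Delta)^{-1}\bigl(\mathcal G(\bU_h+v)-\mathcal G'(\bU)U\bigr)-(\dU_h-\dU)\,\del_th .
\]
We estimate the bracket in $H^{m-2}\cap L^1_{x'}L^2_\zeta$, in two parts. The first part is
\[
\mathcal G(\bU_h+v)-\mathcal G(\bU_h)-\mathcal G'(\bU)v=\Delta(\Psi_1v)+\Psi_2v,\qquad\|\Psi_j\|_{H^m}\le C|U|_0 .
\]
Its norm is at most $C|U|_0\|v\|_{H^m}$.

The second part is $\mathcal G(\bU_h)-\mathcal G'(\bU)(h\dU)$. Every translate of $\bU$ is a zero of $\mathcal G$. So $\mathcal G(\bU_h)$ is a sum of terms $\phi(\zeta+h)\prod_j\del_{x'}^{\alpha_j}h$, with $\phi$ smooth and exponentially decaying, $|\alpha_j|\ge1$, and $\sum_j|\alpha_j|\in\{2,4\}$. After the linear part is subtracted, each term either contains two differentiated factors, or has the form $(\phi(\zeta+h)-\phi(\zeta))\del_{x'}^\alpha h$ with $|\alpha|\ge2$. Since $\|\nabla h\|_{L^2}^2\le\|h\|_{L^2}\|\Delta h\|_{L^2}$, the second part has norm at most $C\|h\|_{L^2}\|\Delta h\|_{L^2}$.

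Finally, $\del_th=\cS\cL U+\cS\cN$. For small $|U|_0$ the term of $\cN$ that contains $\del_th$ can be absorbed, which gives $\|\del_th\|_{L^2}\le C|U|_1$. Altogether,
\[
\|\cN\|_Y\le C|U|_0|U|_1 .
\]

\emph{Conclusion.} Let $Z(T)=\sup_{t\le T}(1+t)^{d'/4}\bigl(|U|_0+(1+t)|U|_1\bigr)$. Then $\|\cN(t)\|_Y\le CZ(T)^2(1+t)^{-d'/2-1}$ for $t\le T$. For $0\le p\le d'/2+1$ we have
\[
\int_0^t\bigl(1+(t-t')^{-1/2}\bigr)(1+t-t')^{-p}(1+t')^{-d'/2-1}\,dt'\le C(1+t)^{-p}.
\]
Duhamel's formula and \eqref{eq:lindecay} therefore give $Z(T)\le C\eta_0+CZ(T)^2$. By continuity, the solution is global and $Z\le2C\eta_0$ when $\eta_0$ is small. The second line of \eqref{eq:lindecay} then yields $\|U(t)\|\le C\eta_0(1+t)^{-d'/2}$. The difference $u-\bU-U$ is $O(\|h\|_{L^2}^2)$ in $H^m$, so $u-\bU$ obeys the same bounds.
\end{proof}

\section{Counting the slow eigenvalues}\label{sec:count}

\begin{prop}\label{prop:count}
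Let $\Gamma_0$ be monotone. If $Q\ge0$, then \textup{(S1)} and \textup{(S2)} hold. If $E_\lambda<0$, then there is a positive slow eigenvalue for $k=0$.
\end{prop}

\begin{proof}
Let $\re\lambda\ge0$. On $\pm\zeta>0$ write $V^\pm=\dV_0\psi$, and introduce the weight
\[
w=\Bigl(\frac{\dV_0}{y_\pm}\Bigr)^2\exp\Bigl(-\int_0^\zeta\frac{c_0}{D(\bU_0)}\Bigr).
\]
Then \eqref{eq:slow} becomes
\begin{equation}\label{eq:SL}
\del(w\dot\psi)=w\,(\lambda/D+k^2)\,\psi .
\end{equation}
The spatial exponents of \eqref{eq:slow} at infinity are $c_0/(2D)$ plus or minus a root with positive real part. Hence $w|\psi|^2$ and $w|\dot\psi|^2$ decay exponentially. Multiplying \eqref{eq:SL} by $\bar\psi$ and integrating over the half-line gives
\[
\mp\dot\psi\bar\psi(0\pm)=X_\pm+\lambda Z_\pm,\qquad X_\pm=\int w\bigl(|\dot\psi|^2+k^2|\psi|^2\bigr),\qquad Z_\pm=\int\frac{w|\psi|^2}{D}>0 .
\]
Taking real parts shows that $\psi(0\pm)\ne0$. So $V^\pm(0)\ne0$, and we may normalise $\psi(0\pm)=1$. Since $S_\pm=R_\pm/y_\pm-\dot\psi(0\pm)$, formula \eqref{eq:E} becomes
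\begin{equation}\label{eq:Emono}
E=\lambda Q+\sum_\pm(X_\pm+\lambda Z_\pm)(y_\pm+\beta\lambda).
\end{equation}
Suppose that $Q\ge0$. If $\lambda\ne0$, then
\[
\re(E/\lambda)=Q+\sum_\pm\Bigl(y_\pm X_\pm\frac{\re\lambda}{|\lambda|^2}+y_\pm Z_\pm+\beta X_\pm+\beta Z_\pm\re\lambda\Bigr)>0 .
\]
If $\lambda=0$ and $k>0$, then $E=\sum_\pm y_\pm X_\pm>0$. Thus the origin is the only zero of $E$ with $\re\lambda\ge0$.

Integrating \eqref{eq:SL} gives $X_\pm+\lambda Z_\pm=\int w(\lambda/D+k^2)\psi$, and $\psi\equiv1$ at the origin. So for any value of $Q$,
\begin{equation}\label{eq:Eder}
E_\lambda=Q+\sum_\pm y_\pm\int_{\pm\zeta>0}\frac wD,\qquad E_{k^2}=\sum_\pm y_\pm\int_{\pm\zeta>0}w .
\end{equation}
Both are positive if $Q\ge0$, and then (S1) and (S2) follow. If $E_\lambda<0$, then $E(\cdot,0)$ is continuous on $[0,\infty)$, is negative for small $\lambda>0$, and tends to $+\infty$ by Lemma \ref{lem:slow}(iv). So it has a positive zero.
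\end{proof}

Theorem \ref{thm:main} follows from Proposition \ref{prop:count} and Theorem \ref{thm:criterion}. The next result shows that monotonicity alone is not enough.

\begin{prop}\label{prop:example}
There are cubic polynomials $F$ and $R$, and a monotone singular wave that does not depend on $a$, with the following properties. For small $a$, the conclusions of Theorem \ref{thm:main} hold. For every large $a$, a family of waves converges to it, and $\cL$ has an eigenvalue with positive real part for all small $\eps$.
\end{prop}

\begin{proof}
Take $u_-=\frac12$ and $u_+<1$, and put
\[
F(u)=(u-u_-)\bigl(u-\tfrac12(u_-+u_+)\bigr)(u-u_+),\qquad R(u)=u(1-u)(u-\alpha).
\]
Let $\alpha$ be the mean of $u$ with respect to the measure $D(u)u(1-u)\,du$ on $[0,u_-]\cup[u_+,1]$. As $u_+\uparrow1$, this mean has a limit in $(0,\frac12)$. We can therefore fix $u_+$ so that $\alpha<\frac12$ and $0<R_+<R_-$.

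For $c=0$, the reduced orbits satisfy $\frac12\dV^2=-\int_0^{\bU}DR$ on the left and $\frac12\dV^2=\int_{\bU}^1DR$ on the right. By the choice of $\alpha$, both expressions are positive up to the shock and agree there. With the symmetric layer at $v_*=0$, this is a monotone singular wave for every $a$, with $y_+=y_-=y$. We have $Q=[u]+ab[R]/y$ with $[R]<0$. So $Q\ge0$ for small $a$, while $E_\lambda<0$ for large $a$ by \eqref{eq:Eder}. Now apply Theorem \ref{thm:main} in the first case, and Lemma \ref{lem:exist}, Proposition \ref{prop:count} and Theorem \ref{thm:criterion}(c) in the second.
\end{proof}

The mechanism is a positive feedback. Motion raises the level of the shock, and when $R_->R_+$ a higher level drives further motion. This resembles the Ising--Bloch instability of fronts in reaction-diffusion systems \cite{hm}.

\section{Concluding remarks}\label{sec:end}

For shocks that join two states of positive diffusivity, the stability problem for \eqref{eq:master} is now reduced to the function $E$, which involves only the second-order equations \eqref{eq:slow} and the single layer constant $b$. We have not treated the borderline cases, in which $E$ has a further zero on the imaginary axis or one of $E_\lambda$, $d_\perp$ and $y_++y_-$ vanishes.

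Three other questions remain. First, our results do not cover shocks that begin or end at a zero of $D$. These include the purely viscous waves of \cite{lm1}, and the waves of the cubic model for $a\ge a_V$. For such shocks Lemma \ref{lem:liouville} and the estimates built on it fail, and we draw no conclusion about stability.

Second, for $d\ge2$ the spectral bound of Proposition \ref{prop:trans} is uniform in $\eps$, but the basin of attraction that we obtain is not. A uniform basin would require estimates along curved layers.

Third, the results are local. When $a=0$ the formal limit is a classical Stefan problem, which has a comparison principle. It is natural to ask whether a global convergence theorem like that of \cite{fm} holds for \eqref{eq:master} with small $\eps$. The uniform basin of Section \ref{sec:line} would supply the last stage of such a proof.

\appendix

\section{Proof of Lemma \ref{lem:mult}}\label{app:mult}

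Let $H(t)=\frac1{2\pi i}\int e^{\lambda t}\cT(\lambda)\lambda^{-1}d\lambda$. The contour consists of two rays in $\Sigma_\gamma$, which leave the point $1/t$ at fixed angles slightly greater than $\pi/2$. Then $\|H^{(i)}(t)\|\le Ct^{-p-i}$ for $0<t\le T$ and $i=0,1,2$. By definition $\cT(\del_t)f=\frac{d}{dt}(H*f)$. Since $\alpha>p$, this equals
\begin{equation}\label{eq:mult}
H(t)f(t)+\int_0^tH'(t')\bigl(f(t-t')-f(t)\bigr)\,dt' .
\end{equation}
Let $\|f\|_{\alpha,\kappa}=1$. In \eqref{eq:mult} we use the H\"older bound for $t'<t/2$, and the integrability of $(t-t')^{-\kappa}$ for $t'>t/2$. This gives $\|\cT(\del_t)f(t)\|\le Ct^{-p-\kappa}$.

It remains to show that the values at $t$ and $t-\varsigma$ differ by at most $C\varsigma^{\alpha-p}t^{-\alpha-\kappa}$. We may assume that $\varsigma\le t/4$. Write $f=f(t)+f^{\rm near}+f^{\rm far}$, where $f^{\rm near}$ and $f^{\rm far}$ are the restrictions of $f(\cdot)-f(t)$ to times after and before $t-2\varsigma$.

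The constant term contributes $\|(H(t)-H(t-\varsigma))f(t)\|\le C\varsigma t^{-p-1-\kappa}$. For $f^{\rm near}$ we apply \eqref{eq:mult} with starting time $t-2\varsigma$. Each of the two values is then at most $C\varsigma^{-p}(\varsigma/t)^\alpha t^{-\kappa}$. For $f^{\rm far}$, the bound on $H''$ shows that the difference is at most
\[
C\varsigma\int_0^{t-2\varsigma}(t-t')^{-p-2}\|f(t')-f(t)\|\,dt'\le C\varsigma^{\alpha-p}t^{-\alpha-\kappa}+C\varsigma t^{-p-1-\kappa},
\]
where we used $\alpha-p<1$. Since $\varsigma/t\le(\varsigma/t)^{\alpha-p}$, all three contributions obey the required bound. \hfill$\Box$

\section{Proof of Theorem \ref{thm:cubic}}\label{app:cubic}

\emph{The layers.} Here $\gamma_1=7/12$ and $\gamma_2=3/4$. Substitution shows that $\theta'=(\theta-u_-)(u_+-\theta)$ solves \eqref{eq:layer} for $|\delta|<1/4$, with
\[
u_\pm=\frac23+\frac\delta6\pm\frac12\Bigl(\frac1{12}-\frac{\delta^2}3\Bigr)^{1/2},\qquad\cV(\delta)=F\Bigl(\frac23\Bigr)+\frac\delta{72}-\frac{2\delta^3}{27}.
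\]
These values of $\cV$ exhaust the interval $(F(\gamma_2),F(\gamma_1))$. A bistable front and its speed are unique \cite{fm}, so there are no other layers. We always have $u_->1/2$. For $0\le\delta\le1/4$ we have
\begin{equation}\label{eq:numbers}
0.522<u_-\le\tfrac7{12},\quad u_+\le\tfrac56,\quad[u]\ge\tfrac14,\quad R_+>0,\quad R_-<0.466,\quad\delta\cV'(\delta)<0.00134 .
\end{equation}
The last quantity is maximal at $\delta^2=1/48$.

\emph{The reduced orbits.} Along a monotone reduced orbit write $\dV=Y(\bU)>0$. Then $YY_u=cY-DR$, with $Y(0)=0$ on the left and $Y(1)=0$ on the right. We have $y_\pm=Y(u_\pm)$ and $\Phi=c[u]-y_++y_-$. Put
\[
G(u)=\int_0^uDR=-5u^6+\tfrac{76}5u^5-\tfrac{537}{32}u^4+\tfrac{95}{12}u^3-\tfrac{21}{16}u^2 .
\]
This function decreases on $[0,\frac15]$, and increases on $[\frac15,\frac7{12}]$ and on $[\frac34,1]$. Direct evaluation gives $-G(u)\ge0.67u^2$ on $[0,0.1]$, and
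\begin{gather*}
G(0.2)>-0.0115,\qquad G(0.3)<-0.007,\qquad G(0.4)<0.00224,\\
G(0.5)>0.0095,\qquad G(\tfrac7{12})<0.0114,\qquad G(1)-G(\tfrac56)>0.01173 .
\end{gather*}
On the left, $\frac12Y^2=cI-G$, where $I(u)=\int_0^uY$. We need three bounds.

(i) \emph{If $c\ge0.3$, then $Y>0$ on $(0,u_-]$ and $y_->0.034$.} Indeed $Y\ge1.15u$ on $[0,0.1]$ and $Y\ge0.115$ on $[0.1,0.3]$, so $I(0.3)\ge0.02875$. Then $Y\ge0.113$ on $[0.3,0.4]$, so $I(0.4)\ge0.04$. Hence $Y^2\ge2(0.012-0.0114)$ on $[0.4,\frac7{12}]$.

(ii) \emph{If $Y>0$ on $(0,u_-]$, then $c>0.04$.} Indeed $cI(u_-)>G(0.5)>0.0095$, so $c>0$. If $c\le0.04$, then $Y^2\le\frac76c\max Y+0.023$ gives $\max Y<0.18$. Then $cI(u_-)<0.0043$, a contradiction.

(iii) \emph{If $c\ge0$ and $\delta\ge0$, then $y_+-c[u]\ge0.153-0.478c$.} On the right $DR>0$, so $Y$ stays positive, and $Y\le Y^0:=(2G(1)-2G)^{1/2}$. Therefore $Y_u=c-DR/Y\le c+Y^0_u$. Integrating over $[u_+,1]$ gives $y_+\ge Y^0(u_+)-c(1-u_+)$, and we use \eqref{eq:numbers}.

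\emph{The inequality \eqref{eq:Q}.} A monotone singular wave has $c>0.04$ by (ii), and so $\delta=ac\ge0$. If $c\ge0.3$, then $cy_->0.01$ by (i). If $c\le0.3$, then $\Phi=0$ and (iii) give $cy_-\ge c(0.153-0.478c)>0.0028$. Since $\beta=\delta\cV'(\delta)/c$, in both cases
\[
Q\ge\frac14-\frac{0.00134\times0.466}{0.0028}>0 .
\]

\emph{Existence and uniqueness.} Fix $\delta\in[0,\frac14]$. By comparison for the equation $Y_u=c-DR/Y$, the left branch increases with $c$ and the right branch decreases. So the left branch is positive on $(0,u_-]$ exactly for $c$ in an interval $(c_1,\infty)$, on which $\Phi$ is strictly increasing and tends to $+\infty$. By (i) and (ii), $0.04\le c_1<0.3$.

At $c=c_1$ the left branch first vanishes at a point of $(\frac15,u_-]$. If this point were less than $u_-$, then $R>0$ there, and the orbit would cross $\{\dV=0\}$ transversally. The crossing would persist for slightly larger $c$, which is impossible. Thus $y_-\to0$ as $c\downarrow c_1$, and (iii) shows that $\Phi<0$ near $c_1$. So $\Phi$ has a unique zero $c(\delta)$, which depends continuously on $\delta\in[0,\frac14]$.

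The monotone singular waves are therefore parametrised by $\delta\in[0,\frac14)$, with $a=\delta/c(\delta)$. By Lemma \ref{lem:slow}(iii) and \eqref{eq:Eder}, applied with $\beta=0$, we have $\Phi_c>0$. By the same formulas and $Q>0$, we have $\Phi_c+a\cV'\Phi_v=E_\lambda>0$. Implicit differentiation gives
\[
\frac{da}{d\delta}=\frac{E_\lambda}{c\,\Phi_c}>0 .
\]
Hence $\delta\mapsto a$ is a bijection from $[0,\frac14)$ onto $[0,a_V)$, where $a_V=1/(4c(\frac14))$. At $\delta=\frac14$ the shock joins $7/12$ to $5/6$, so $c(\frac14)$ is the speed $c_V$ of the purely viscous singular wave. \hfill$\Box$

\end{document}
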